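\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\large\bf N=1 supersymmetric sigma model with boundaries:\\
beyond the linear ansatz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in

\begin{center}{\bf ABSTRACT}\end{center}
\begin{quotation}\noindent
We classify the classical $N=1$ superconformal boundary conditions of the
non-linear sigma model which determine half of the boundary fermions in
terms of the other half. We allow any power of the fermions and any number
of derivatives, ask for smoothness only at nonzero boundary velocity, and
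find the general solution in closed form. On a given brane the solutions
linear in the fermions are precisely those defined by a two-form with
$dF=H$ and a Finsler function, and they all follow from an action. Once
three-fermion terms are admitted, neither $dF=H$ nor integrability of the
Neumann distribution is necessary. The Courant tensor that measures their
failure is the component of the three-fermion term along the velocity.
\end{quotation}
\newpage

\section{Introduction}

Worldsheet supersymmetry restricts the geometry seen by the end of an open
string. For the sigma model with target space ${\cal M}$ and bulk action
\begin{equation}
S=\int d^2\sigma\, d^2\theta\; D_+\Phi^\mu D_-\Phi^\nu\,
(g_{\mu\nu}+B_{\mu\nu}),
\label{action}
\end{equation}
these restrictions were worked out by Albertsson, Lindstr\"om and Zabzine
\cite{ALZ1,ALZ2}. They solved the boundary conditions on the currents,
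\begin{equation}
G_+-\eta G_-=0,\qquad T_{++}-T_{--}=0,\qquad \eta=\pm1,
\label{currents}
\end{equation}
by means of a Dirichlet projector $Q$ and the ansatz
\begin{equation}
\psi_-^\mu=\eta R^\mu{}_\nu(X)\,\psi_+^\nu .
\label{ansatz}
\end{equation}
The matrix $R$ has to preserve the metric, the Neumann distribution
$\pi=1-Q$ has to be integrable, and the two-form encoded in $R$ has to
have field strength $H$ along the leaves. The geometrical meaning of
possible terms of higher order in $\psi_+$ was left open in \cite{ALZ2}.

Subsequent work has provided a local superspace action \cite{KNS} and has
dealt with extended symmetries \cite{LZ,MPR,Z,HLS}, always with
(\ref{ansatz}). The ansatz is justified in \cite{LZ} by dimensional
analysis. As noted in \cite{MPR}, the argument presupposes that the
boundary condition is non-singular in field space. This excludes
interactions of physical interest. The massive endpoint of the bosonic
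string \cite{CT} is conformally invariant but singular at $\dot X=0$, a
locus that an endpoint moving forward in time never meets.
Non-polynomial boundary operators are also standard in effective string
theory \cite{HS}.

Here we drop the ansatz and require smoothness only where the boundary
velocity is nonzero. We treat all conditions that express half of the
boundary fermions as local functions of $X$, the other half and their
derivatives, and obtain three results. First, when the derivatives enter
only through the velocity, the solutions are labelled by a two-form and a
finite sequence of tensors of mixed symmetry. The two differential
conditions of \cite{ALZ2} are replaced by an equation for the
three-fermion term, which is thereby given a geometrical meaning. Second,
we solve the problem in closed form for any number of derivatives. It
follows that every conformal bosonic boundary condition of the
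corresponding type has a superconformal extension. Third, if the condition
on a brane is linear in the fermions, then, however many derivatives are
allowed, it comes from a two-form with $dF=H$ and a Lagrangian
$L(X,\dot X)$ homogeneous of degree one. The branes of \cite{ALZ2} are the
case $L=0$.

The plan is the following. Section~\ref{s:setup} writes the currents in
boundary superspace and specifies the class of boundary conditions.
We solve the velocity-dependent case in Section~\ref{s:first} and the
general case in Section~\ref{s:general}. Section~\ref{s:action} finds the
solutions that follow from an action, and Section~\ref{s:linear} those
that are linear in the fermions. In Section~\ref{s:geometry} we interpret
the results in the target space and give examples.
Section~\ref{s:discussion} compares them with the literature and lists
some open problems.

\section{Boundary superfields}
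\label{s:setup}

We first bring the currents to a form in which the metric no longer
appears. All equations are understood to hold on the boundary, with the
bulk field equations imposed. Let $c^2=1/(2i)$. The derivative
$D=c(D_++\eta D_-)$ is tangent to the boundary superspace $(\tau,\theta)$
and obeys $D^2=\p_0$. We also write $\p_0$ as a dot. The boundary data are
the superfields
\begin{equation}
X^\mu=\Phi^\mu,\qquad \psi^\mu=DX^\mu,\qquad
\rho_\mu=c\,g_{\mu\nu}(D_+-\eta D_-)\Phi^\nu ,
\end{equation}
and $D\rho_\mu=g_{\mu\nu}\p_1X^\nu$ up to fermion bilinears. It is shown
in Appendix~\ref{a:susy} that
\begin{equation}
\cG\equiv c\,(G_+-\eta G_-)
=\psi^\mu D\rho_\mu+\rho_\mu D\psi^\mu
+\tfrac23H_{\mu\nu\lambda}\psi^\mu\psi^\nu\psi^\lambda
\label{flux}
\end{equation}
and $D\cG=\half(T_{++}-T_{--})$. Both conditions (\ref{currents}) are thus
contained in the superfield equation $\cG=0$. As in \cite{ALZ2}, $dB=H$
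stands for $H_{\mu\nu\lambda}=\half(\p_\mu B_{\nu\lambda}+{\rm cyclic})$.

Let the endpoint lie in an $n$-dimensional submanifold
$W\subset{\cal M}$, which may be an open set. The first two terms of
(\ref{flux}) equal $2\dot X\cdot\rho-D(\psi\cdot\rho)$, so only the
pullbacks of $\rho$ and $H$ to $W$ enter. From now on $\rho$ and $H$
denote these pullbacks, and the other components of $\rho$ are left free.
The pair $\Psi=(\psi,\rho)$ takes values in $TW\oplus T^*W$, which carries
the pairing
$\langle(\xi,\varphi),(\xi',\varphi')\rangle=\varphi(\xi')+\varphi'(\xi)$.
We choose two complementary isotropic subbundles. The pairing makes them
dual to each other, and we write
\begin{equation}
TW\oplus T^*W=V\oplus V^*,\qquad \Psi=\zeta+\chi .
\end{equation}
Two choices should be kept in mind. The first is $V=TW$, $\zeta=\psi$,
$\chi=\rho$, which describes a brane wrapping $W$. For the second, $W$ is
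open and $R$ is any tensor with $R^tgR=g$. We then take
\begin{equation}
V=\{\psi_-=\eta R\psi_+\},\qquad V^*=\{\psi_-=-\eta R\psi_+\}.
\label{Rsplit}
\end{equation}
These are isotropic because the pairing is proportional to
$g(\psi_+,\psi_+')-g(\psi_-,\psi_-')$. With this choice (\ref{ansatz})
reads $\chi=0$, and no Dirichlet projector is assumed.

Pick a connection on $V$ and let $\nabla$ be the covariant form of $D$. We
call $v=\nabla\zeta$ the \emph{velocity}. For $V=TW$ we use a torsion-free
connection, so that $v=\dot X$. The velocity is restricted to an open set
$U\subset V$ which avoids the zero section, is invariant under positive
rescalings, and has non-empty, connected and simply connected fibres.
Examples are the forward light cone and, for $n\geq3$, the set of all
nonzero vectors. We take $\nabla$ to preserve a fibre metric with
$|v|^2>0$ on $U$. A positive definite metric will always do, and for
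timelike motion one may use $-g$. In these variables
\begin{equation}
\cG=2v\cdot\chi-D(\zeta\cdot\chi)+C(X,\zeta,\chi),
\label{flux2}
\end{equation}
where $C$ is homogeneous and cubic in $(\zeta,\chi)$. It collects the
$H$-term and the connection terms.

By a \emph{local function} we mean a polynomial in finitely many of the
odd variables $\zeta,\nabla^2\zeta,\dots$, with coefficients depending
smoothly on $X$, on $v\in U$ and on finitely many of
$\nabla^3\zeta,\nabla^5\zeta,\dots$. The boundary conditions to be studied
are
\begin{equation}
\chi_a=E_a(X,\zeta,\nabla\zeta,\nabla^2\zeta,\dots),\qquad a=1,\dots,n,
\label{bc}
\end{equation}
with $E$ an odd local function.\footnote{Section~\ref{s:general} applies
unchanged to formal power series in the fermions with finitely many
derivatives at each order. In that setting (\ref{bc}) includes every
condition $\psi_-=\eta R\psi_++Z$ where $Z$ is of order three or more in
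the fermions and depends on arbitrary boundary derivatives. One uses
(\ref{Rsplit}) and solves for $\chi$ by iteration, each step fixing two
more orders.} The bosonic boundary condition is the $\nabla$-derivative of
(\ref{bc}). Since $DX$ is linear in $\zeta$ and $\chi$, repeated
differentiation expresses all $\nabla^k\chi$ through $X$ and the
$\nabla^j\zeta$, and the latter remain independent variables. We call
(\ref{bc}) \emph{superconformal} if it implies $\cG=0$ and is preserved by
the superconformal transformations.

These transformations are labelled by an even superfield
$\Lambda(\tau,\theta)$. According to Appendix~\ref{a:susy} they act as
\begin{equation}
\delta_\Lambda=\Lambda\p_0+\half(D\Lambda)D+\Delta ,
\label{sc}
\end{equation}
where, with $\phi=\dot\Lambda$, the derivation $\Delta$ is fixed by
\begin{equation}
\Delta X=0,\qquad \Delta\Psi=\half\phi\Psi,\qquad
\Delta\nabla=\nabla\Delta+\half\phi\nabla .
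\label{Delta}
\end{equation}
A quantity with $\Delta f=w\phi f$ is \emph{primary of weight} $w$. For
instance $\cG$ has weight $3/2$, and $\psi$ and $\rho$ have weight $1/2$.
The first two terms in (\ref{sc}) preserve any superfield equation, and
$\Delta E$ does not contain $\chi$. Hence (\ref{bc}) is superconformal if
and only if
\begin{equation}
\left\{\begin{array}{l}
\Delta E=\half\phi E,\\[2pt]
2v\cdot E-D(\zeta\cdot E)+C(X,\zeta,E)=0 .
\end{array}\right.
\label{problem}
\end{equation}
In the second equation $DX$ is evaluated at $\chi=E$.

\section{Velocity-dependent boundary conditions}
\label{s:first}

In this section we solve (\ref{problem}) for $E=E(X,\zeta,v)$. Write
$E=E^{(1)}+E^{(3)}+\dots$, where $E^{(k)}$ has degree $k\leq n$ in
$\zeta$, and introduce the operators
\begin{equation}
\dd=\zeta^a\frac{\p}{\p v^a},\qquad \iota=v^a\frac{\p}{\p\zeta^a}.
\end{equation}
Both square to zero, and $\dd\iota+\iota\dd$ measures the total degree in
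$\zeta$ and $v$. From $\Delta v=\phi v+\half(D\phi)\zeta$ we see that
$f(X,\zeta,v)$ is primary of weight $w$ precisely when
\begin{equation}
\dd f=0,\qquad f^{(k)}\ \mbox{is homogeneous of degree}\ w-k/2\
\mbox{in}\ v .
\label{prim1}
\end{equation}

Put $\omega=\zeta^aE_a$. The current condition is
\begin{equation}
2v\cdot E-\iota\omega-\psi^\mu\nabla_\mu\omega
-(\nabla v^a)\frac{\p\omega}{\p v^a}+C=0,
\label{cur1}
\end{equation}
where $\nabla_\mu$ differentiates along $W$ with the fibre variables
parallel transported. The independent variable $\nabla v$ occurs in only
one term, so $\omega$ does not depend on $v$. As $\omega$ has weight one,
(\ref{prim1}) then gives
\begin{equation}
\omega=F_{ab}(X)\,\zeta^a\zeta^b
\end{equation}
for some antisymmetric $F_{ab}$.

It follows that $E^{(1)}_a=(F_{ab}+\Sigma_{ab})\zeta^b$ with $\Sigma$
symmetric, and the one-fermion part of (\ref{cur1}) says that
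$v^a\Sigma_{ab}=0$. By (\ref{prim1}), $\Sigma$ is homogeneous of degree
zero and $\p\Sigma_{ab}/\p v^c$ is totally symmetric. Therefore
\begin{equation}
0=\frac{\p}{\p v^c}(v^a\Sigma_{ab})
=\Sigma_{cb}+v^a\frac{\p\Sigma_{cb}}{\p v^a}=\Sigma_{cb},
\label{Sigma}
\end{equation}
and the linear term is independent of the velocity.

For $k\geq3$ we are left with
\begin{equation}
\dd E^{(k)}=0,\qquad \zeta\cdot E^{(k)}=0,\qquad
v\cdot E^{(k)}=\Omega^{(k)},
\label{higher}
\end{equation}
where $E^{(k)}$ has total degree $(k+1)/2$ and $\Omega^{(k)}$ is the part
of degree $k$ in
\begin{equation}
\Omega=\half\left[\psi^\mu\nabla_\mu F_{ab}\,\zeta^a\zeta^b
-C\right]_{\chi=E}.
\label{Omega}
\end{equation}
The bracket is cubic in $(\zeta,\chi)$ with coefficients depending on $X$.
Thus $\Omega^{(k)}$ involves only the $E^{(j)}$ with $j\leq k-2$. If these
are primary of weight $1/2$, then $\Omega^{(k)}$ is primary of weight
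$3/2$, and in particular $\dd\Omega^{(k)}=0$. We may therefore proceed by
induction on $k$.

On functions of total degree $(k+1)/2$ the maps
\begin{equation}
\alpha_a=\iota E_a^{(k)},\qquad E^{(k)}_a=\frac{2}{k+1}\,\dd\alpha_a
\end{equation}
are inverse bijections between the kernels of $\dd$ and $\iota$. We also
have the identities
\begin{equation}
\iota(\zeta\cdot E^{(k)})=v\cdot E^{(k)}-\zeta\cdot\alpha,\qquad
\zeta\cdot E^{(k)}=-\frac{2}{k+1}\,\dd(\zeta\cdot\alpha).
\end{equation}
The first shows that (\ref{higher}) implies
\begin{equation}
\iota\alpha_a=0,\qquad \zeta^a\alpha_a=\Omega^{(k)} .
\label{alg}
\end{equation}
Conversely, given (\ref{alg}), the second identity and
$\dd\Omega^{(k)}=0$ yield $\zeta\cdot E^{(k)}=0$, and the first then
yields $v\cdot E^{(k)}=\Omega^{(k)}$. The differential equations have been
reduced to algebraic ones.

To solve them, set $u_a=v_a/|v|^2$ and
$\Omega_\perp^{(k)}=\Omega^{(k)}-(u\cdot\zeta)\,\iota\Omega^{(k)}$. Since
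$\iota\Omega_\perp^{(k)}=0$, a solution of (\ref{alg}) is
$u_a\,\iota\Omega^{(k)}+k^{-1}\p\Omega_\perp^{(k)}/\p\zeta^a$. To it we
may add any
\begin{equation}
h^{(k)}_a=h_{a|b_1\dots b_{k-1}}(X,v)\,\zeta^{b_1}\cdots\zeta^{b_{k-1}},
\qquad \iota h^{(k)}_a=0,\qquad \zeta^ah^{(k)}_a=0 ,
\label{hook}
\end{equation}
with coefficients homogeneous of degree $(3-k)/2$. The two constraints
imply $v^ah^{(k)}_a=0$. So $h^{(k)}$ is a tensor transverse to $v$ in all
indices and without totally antisymmetric part. The number of its
components is
\begin{equation}
(n-1)\binom{n-1}{k-1}-\binom{n-1}{k}=(k-1)\binom nk .
\end{equation}
No obstruction has appeared at any order.

To summarise, \emph{the superconformal boundary conditions with
$E=E(X,\zeta,v)$ are in one-to-one correspondence with the sets
$(F,h^{(3)},h^{(5)},\dots)$, where $F_{ab}(X)$ is an arbitrary
antisymmetric tensor and the $h^{(k)}$ are arbitrary tensors of the type
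(\ref{hook}).} Explicitly,
\begin{equation}
\chi_a=F_{ab}\zeta^b+\sum_{k=3,5,\dots}^{k\leq n}\frac{2}{k+1}\,
\dd\left(u_a\,\iota\Omega^{(k)}
+\frac1k\frac{\p\Omega_\perp^{(k)}}{\p\zeta^a}+h^{(k)}_a\right).
\label{result1}
\end{equation}
The source $\Omega^{(3)}$ does not depend on $v$, and for $h^{(3)}=0$ the
three-fermion term is
\begin{equation}
E^{(3)}_a=u_a\Omega^{(3)}+\tfrac13(\dd u_a)\,\iota\Omega^{(3)}
+\tfrac13(u\cdot\zeta)\frac{\p\Omega^{(3)}}{\p\zeta^a}.
\label{cubic}
\end{equation}

The dependence on $v$ is essential, even if one gives up invariance under
(\ref{sc}). If $E=E(X,\zeta)$, the terms of (\ref{cur1}) linear in $v$
give $2E_a=\p\omega/\p\zeta^a$. Contracting with $\zeta^a$ shows that
$\omega$ is quadratic, so $E$ is linear. This covers the non-linear ansatz
$\psi_-={\cal R}(X,\psi_+)$ proposed in \cite{ALZ2}. Indeed, the
one-fermion term in $\cG$ forces the linear part of ${\cal R}$ to preserve
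the metric, and with (\ref{Rsplit}) a finite iteration brings the ansatz
to the form $\chi=E(X,\zeta)$ with $E^{(1)}=0$. The current conditions
alone therefore exclude all of its higher terms.

\section{The general solution}
\label{s:general}

We now allow any number of derivatives. The two equations
(\ref{problem}) will be solved in turn.

\subsection{Primary fields}

By (\ref{Delta}), $\Delta$ generates the rescaling
$\zeta\to e^{\phi/2}\zeta$, $\nabla\to e^{\phi/2}\nabla$. Replacing $\phi$
by $s\phi$ and integrating over $0\leq s\leq1$, we find that a local
function is primary of weight $w$ if and only if
\begin{equation}
f\big(X,(e^{\phi/2}\nabla)^k\,e^{\phi/2}\zeta\big)
=e^{w\phi}f(X,\nabla^k\zeta)
\label{finite}
\end{equation}
for every even superfield $\phi$. We shall fix the rescaling with a
composite einbein, as is done in effective string theory \cite{PS} and in
the method of moving frames \cite{FO}. Define
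\begin{equation}
\ell=\frac{\zeta\cdot v}{|v|},\qquad
\kappa=D\ell+\frac{\ell\,D^2\ell}{D\ell}.
\end{equation}
Here $\ell=\dd|v|$ is primary of weight $1/2$ by (\ref{prim1}), while
$D\ell$ and $\kappa$ equal $|v|$ up to nilpotent terms. From (\ref{Delta}),
\begin{equation}
\Delta D\ell=\phi D\ell+\half(D\phi)\ell,\qquad
\Delta D^2\ell=\tfrac32\phi D^2\ell+\half(D\phi)D\ell+\half\dot\phi\,\ell .
\end{equation}
Using $\ell^2=0$, the $D\phi$-terms cancel in $\Delta\kappa$, so $\kappa$
is primary of weight one. Both $\ell$ and $\kappa$ are made of scalar
products of the $\nabla^k\zeta$. They are therefore annihilated by
$\nabla_\mu$, and their derivatives do not contain $\chi$.

The operator $\hat\nabla=\kappa^{-1/2}\nabla$ maps weight zero to weight
zero. Hence
\begin{equation}
\zeta_k=\hat\nabla^k(\kappa^{-1/2}\zeta),\qquad
\lambda=\kappa^{-1/2}\ell,\qquad t=\zeta_1/|\zeta_1|
\end{equation}
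are local functions of weight zero. Taking $\phi=-\log\kappa$ in
(\ref{finite}) we learn that \emph{the primaries of weight $w$ are exactly
the expressions}
\begin{equation}
\kappa^w f(X,\zeta_0,\zeta_1,\dots).
\label{primaries}
\end{equation}
For $f=\ell$ the same substitution gives $\lambda=t\cdot\zeta_0$.
Moreover $\ell D\kappa=2\ell D^2\ell$ and $\ell/\kappa=\ell/D\ell$, so
that with $\hat D=\kappa^{-1/2}D$
\begin{equation}
\hat D\lambda=\frac1\kappa\left(D\ell+\frac{\ell D^2\ell}{\kappa}\right)=1 .
\label{gold}
\end{equation}

\subsection{The current condition}

Every odd primary $E$ of weight $1/2$ can be written in just one way as
\begin{equation}
E=\kappa^{1/2}(Y+\epsilon\,t),\qquad Y\cdot t=0,
\label{decomp}
\end{equation}
where $Y$ and $\epsilon$ are odd and of weight zero. Let $\xi$ be the
$TW$-component of $t$, regarded as an element of $V^*$, and put
$\p_\xi=\xi^\mu\nabla_\mu$. On local functions we then have
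$\hat D=\hat D_Y+\epsilon\,\p_\xi$, where $\hat D_Y$ is the derivative
with $DX$ evaluated at $\chi=\kappa^{1/2}Y$. Both $\hat D_Y$ and $\p_\xi$
preserve weight zero, and $\hat D_Y\lambda=1$, $\p_\xi\lambda=0$.

Since $\cG$ is primary, $\kappa^{-3/2}\cG$ is given by (\ref{flux2}) in the
rescaled variables. Since $\epsilon^2=0$, the function $C$ is linear in
$\epsilon$. With $\beta=\lambda\epsilon$, the current condition becomes
\begin{equation}
\gamma+(2+\nu)\epsilon-\hat D_Y\beta-\epsilon\,\p_\xi\beta=0 ,
\label{epseq}
\end{equation}
where $\gamma$ and $\nu$ depend on $Y$ only:
\begin{equation}
\begin{aligned}
\gamma&=C(X,\zeta_0,Y)-\hat D_Y(\zeta_0\cdot Y),\\
\nu&=2(|\zeta_1|-1)-\p_\xi(\zeta_0\cdot Y)
+t_a\frac{\p C}{\p\chi_a}(X,\zeta_0,Y).
\end{aligned}
\end{equation}
Every term of $\nu$ contains fermions, so $\nu$ is nilpotent.

Equation (\ref{epseq}) is a non-linear differential equation for
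$\epsilon$, but it can be solved algebraically. Applying $\hat D_Y$ and
$\p_\xi$ to $\lambda\beta=0$ gives
\begin{equation}
\lambda\hat D_Y\beta=\beta,\qquad \lambda\,\p_\xi\beta=0 .
\label{trick}
\end{equation}
Multiplying (\ref{epseq}) by $\lambda$ we thus obtain
$\lambda\gamma+(1+\nu)\beta=0$. This determines $\beta$, after which
(\ref{epseq}) determines $\epsilon$:
\begin{equation}
\beta=-\frac{\lambda\gamma}{1+\nu},\qquad
\epsilon=\frac{\hat D_Y\beta-\gamma}{2+\nu-\p_\xi\beta}.
\label{result2}
\end{equation}
Conversely, define $\beta$ and $\epsilon$ by (\ref{result2}). They are
local functions of weight zero, and (\ref{epseq}) holds by construction.
It remains to check that $\beta=\lambda\epsilon$. The defined $\beta$
obeys $\lambda\beta=0$, hence (\ref{trick}), and so
$(2+\nu)\lambda\epsilon=\beta-\lambda\gamma=(2+\nu)\beta$, as required.

We conclude that \emph{the superconformal boundary conditions (\ref{bc})
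are in one-to-one correspondence with the odd weight-zero primaries $Y$
orthogonal to $t$. The condition belonging to $Y$ is given by
(\ref{decomp}) and (\ref{result2}).} By (\ref{primaries}), $Y$ is the
projection of an arbitrary odd function of $X$ and the $\zeta_k$.

\subsection{Extending a bosonic boundary condition}

In the bosonic model let $v$ and $p$ be the components of
$(\p_0X,\,g\,\p_1X)$ in $V$ and $V^*$. A condition
\begin{equation}
p_a=f_a(X,v,\nabla_0v,\nabla_0^2v,\dots)
\label{bos}
\end{equation}
is conformal if $v\cdot f=0$ and $f$ transforms like $v$ under
reparametrisations of $\tau$. Take $Y$ to be the part of
$\lambda f(X,\zeta_1,\zeta_3,\dots)$ orthogonal to $t$. When the fermions
are set to zero, $\zeta_{2j+1}$ reduces to
$(|v|^{-1}\nabla_0)^j(v/|v|)$, so $f(X,\zeta_1,\zeta_3,\dots)$ reduces to
$f/|v|$. By (\ref{gold}) the equation $\nabla\chi=\nabla E$ then reduces
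to $p=f+v\,\hat D\epsilon$. In the same limit $D\cG=2v\cdot p$, and this
vanishes, so the last term is absent. Thus \emph{every conformal condition
(\ref{bos}) is the bosonic limit of a superconformal one.}

\section{Boundary conditions from an action}
\label{s:action}

In this section and the next we take $V=TW$. Koerber, Nevens and Sevrin
have written the model in boundary superspace in such a way that the
variation of the action leaves a boundary term proportional to
$\int d\tau d\theta\,\delta X^\mu(\rho_\mu-B_{\mu\nu}\psi^\nu)$; see
Eq.~(3.16) of \cite{KNS}. A $U(1)$ field on the brane replaces $B$ by a
two-form $F$ on $W$ with $dF=H$. Adding a suitable multiple of
$\cS=\int d\tau d\theta\,\cL$, with $\cL$ an odd local function, leads to
\begin{equation}
\rho_a=F_{ab}\psi^b+\cE_a,\qquad
\delta\cS=\int d\tau d\theta\;\delta X^a\cE_a .
\label{var}
\end{equation}
We ask for which $\cL$ this is superconformal.

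The term $F_{ab}\psi^b$ cancels the $H$-term in (\ref{flux}), leaving
$\cG=2\dot X\cdot\cE-D(\psi\cdot\cE)$. Inserting
$\delta X=\Lambda\dot X+\half(D\Lambda)\psi$ in (\ref{var}) we get
\begin{equation}
\delta_\Lambda\cS=\half\int d\tau d\theta\;\Lambda\,\cG .
\end{equation}
So $\cG$ vanishes if and only if $\cS$ is invariant. In that case
$\int\delta X^a\cE_a$ is invariant for any test field $\delta X$ of weight
zero, which means that $\cE$ is primary of weight $1/2$. Thus (\ref{var})
is superconformal precisely when $\cS$ is invariant.

A primary $\cL$ of weight $1/2$ gives an invariant action, because
$\delta_\Lambda\cL=\p_0(\Lambda\cL)-\half D\big((D\Lambda)\cL\big)$.
For a general $\cL$, integration by parts gives
\begin{equation}
\Delta\cL-\half\phi\cL=\phi\,{\cal T}+DJ ,
\label{trace}
\end{equation}
where ${\cal T}$ is an odd local function and $J$ is linear in $\phi$ and
its derivatives. Invariance means $\int\dot\Lambda{\cal T}=0$ for all
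$\Lambda$, i.e., $\dot{\cal T}=0$. If ${\cal T}$ contained a highest
derivative $\p_0^j\psi$, then $\dot{\cal T}$ would contain
$\p_0^{j+1}\psi$. Being odd, ${\cal T}$ must therefore vanish. Now let
$\cL(s)$ and $J(s)$ be obtained by the rescaling $D\to e^{s\phi/2}D$. Then
(\ref{trace}) says that
\begin{equation}
\frac{d}{ds}\left(e^{-s\phi/2}\cL(s)\right)=DJ(s).
\end{equation}
We integrate from $0$ to $1$ and set $\phi=-\log\kappa$. This shows that
$\cL$ differs by a total derivative from the primary
$\kappa^{1/2}\cL(X,\zeta_0,\zeta_1,\dots)$. Hence \emph{(\ref{var}) is
superconformal if and only if $\cL$ is, up to a total derivative,
$\kappa^{1/2}$ times an odd function of $X$ and the $\zeta_k$.}

The example that we need is built from a smooth function $L(X,\dot X)$ on
$U$ which is positively homogeneous of degree one in $\dot X$. We call $L$
a Finsler function, without assuming positivity or convexity. Write
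$L_a=\p L/\p\dot X^a$ and $L_{ab}=\p L_a/\p\dot X^b$. By (\ref{prim1}),
$\cL=\psi^aL_a=\dd L$ is primary of weight $1/2$. Varying it gives
$\cE_a=-DL_a+\psi^b\p_aL_b-\p_0(L_{ab}\psi^b)$, where $\p_a=\p/\p X^a$.
We arrive at the superconformal boundary condition
\begin{equation}
\rho_a=\big(F_{ab}+\p_aL_b-\p_bL_a-\dot L_{ab}\big)\psi^b
-2L_{ab}\dot\psi^b .
\label{finsler}
\end{equation}
The bosonic limit of its $D$-derivative is
$p_a=F_{ab}\dot X^b+\p_aL-\dot L_a$.

\section{Conditions linear in the fermions}
\label{s:linear}

The condition (\ref{finsler}) is linear in the fermions. We now show,
without assuming an action, that there are no others. Write
$X^{(j)}=\p_0^jX$ and $\psi^{(j)}=\p_0^j\psi$ in local coordinates on $W$.
Let $\rho_a=E_a$ be superconformal, with $E$ linear in the $\psi^{(j)}$
and with coefficients depending on finitely many $X^{(j)}$.

We split $D=s+\iota$, where
\begin{equation}
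sX^{(j)}=\psi^{(j)},\qquad \iota\psi^{(j)}=X^{(j+1)},\qquad
s\psi^{(j)}=\iota X^{(j)}=0 .
\end{equation}
Then $s^2=\iota^2=0$ and $s\iota+\iota s=\p_0$. This is the familiar
description of supersymmetry as an equivariant differential \cite{Witten},
with $s$ the exterior derivative on the space of the $X^{(j)}$. With
$\omega=\psi^aE_a$, the three-fermion and one-fermion parts of $\cG=0$ are
\begin{equation}
s\omega=\tfrac23H_{abc}\psi^a\psi^b\psi^c,\qquad
\iota\omega=2\dot X\cdot E .
\label{two}
\end{equation}
Since $\iota\omega=\dot X\cdot E-\psi\cdot\iota E$ identically, the second
equation may also be written
\begin{equation}
\iota\omega=-2\,\psi\cdot\iota E .
\label{two2}
\end{equation}

Let $E_a'$ be the part of $E_a$ containing the $\psi^{(j)}$ with $j\geq1$.
It is a one-form on the fibre with coordinates $\dot X,\ddot X,\dots$ over
a point of $W$. The terms of $s\omega$ with two differentiated fermions
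must vanish, so $E'_a$ is closed on each fibre. The fibres are simply
connected. Hence $E'_a$ is the fibre differential of a function
$-2\beta_a$, which is unique up to a covector field on $W$. A partition of
unity on $W$ makes the choice of $\beta_a$ smooth and global. Then
\begin{equation}
\omega=F_{ab}\psi^a\psi^b+2s(\beta_a\psi^a)
\label{omegaF}
\end{equation}
for some antisymmetric $F_{ab}$, so far a function of all the $X^{(j)}$.
Inserting this in the first equation (\ref{two}) shows that $F_{ab}$
depends on $X$ only, and that $dF=H$.

Next define $L=\beta_a\dot X^a$. Using $\iota s=\p_0-s\iota$, we find from
(\ref{omegaF}) and (\ref{two2}) that
\begin{equation}
sL=\beta_a\dot\psi^a
+\psi^a\big(\dot\beta_a-F_{ab}\dot X^b+\iota E_a\big).
\end{equation}
No $\psi^{(j)}$ with $j\geq2$ occurs on the right. Thus $L=L(X,\dot X)$
and $\beta_a=L_a$. The definition of $L$ has become Euler's relation, so
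$L$ is a Finsler function.

It remains to compare $E$ with the right hand side $E^{F,L}$ of
(\ref{finsler}). Contracting the latter with $\psi^a$ reproduces
(\ref{omegaF}). The difference is linear in the fermions and is
annihilated by contraction with $\psi^a$, so
\begin{equation}
E_a-E_a^{F,L}=\Sigma_{ab}\psi^b,\qquad \Sigma_{ab}=\Sigma_{ba}.
\end{equation}
Both conditions obey (\ref{two}) with the same $\omega$, whence
$\dot X^a\Sigma_{ab}=0$. Both are also primary. From (\ref{Delta}) one has
by induction
\begin{equation}
\Delta X^{(j)}=j\phi X^{(j)}+\tfrac j2(D\phi)\psi^{(j-1)}+\dots ,
\end{equation}
where the dots contain higher derivatives of $\phi$. The coefficient of
$D\phi$ in $\Delta(\Sigma_{ab}\psi^b)$ therefore gives
\begin{equation}
\sum_{j\geq1}j\,\frac{\p\Sigma_{ab}}{\p X^{(j)c}}\,
\psi^{(j-1)c}\,\psi^b=0 .
\end{equation}
The terms with $j\geq2$ show that $\Sigma=\Sigma(X,\dot X)$, and the term
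$j=1$ that $\p\Sigma_{ab}/\p\dot X^c$ is totally symmetric. The
coefficient of $\phi$ makes $\Sigma$ homogeneous of degree zero. Now
(\ref{Sigma}) applies, and $\Sigma=0$.

We have proved that \emph{the superconformal boundary conditions on $W$
which are linear in the fermions, with any number of derivatives, are
exactly the conditions (\ref{finsler}), where $F$ is a two-form on $W$
with $dF=H$ and $L$ is a Finsler function on $U$.} In particular they all
follow from an action, and they exist only if $H$ is exact on $W$. Two
pairs $(F,L)$ giving the same condition have the same $L_{ab}$. They are
therefore related by the shift
\begin{equation}
F_{ab}\to F_{ab}+\p_aA_b-\p_bA_a,\qquad L\to L-A_a(X)\dot X^a ,
\end{equation}
which indeed leaves (\ref{finsler}) unchanged.

\section{Geometric interpretation}
\label{s:geometry}

We now return to (\ref{result1}) and identify its three-fermion term. The
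necessary facts about Dirac structures are collected in
Appendix~\ref{a:dirac}.

\subsection{The three-fermion term}

The linear part $\chi=F\zeta$ of (\ref{result1}) defines a maximal
isotropic subbundle $V_F$ of $TW\oplus T^*W$. Let $\cC_{abc}$ be its
Courant tensor. By (\ref{cur1}) and (\ref{Omega}), the value of $\cG$ on
$V_F$ is $-2\Omega^{(3)}$. By (\ref{GC}) it is also
$\frac13\cC_{abc}\zeta^a\zeta^b\zeta^c$. The last equation (\ref{higher})
thus becomes
\begin{equation}
v^aE^{(3)}_a=-\tfrac16\,\cC_{abc}\,\zeta^a\zeta^b\zeta^c .
\label{meaning}
\end{equation}
This answers the question raised in \cite{ALZ2}. \emph{The component of
the three-fermion term along the velocity is the Courant tensor of the
linear term}, and the remaining freedom is the tensor $h^{(3)}$.

To make contact with the notation of that paper, take $W$ open and
\begin{equation}
V_F=\{\,Q\psi=0,\quad \pi^t(\rho-\cF\psi)=0\,\},
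\end{equation}
where $\cF$ is the two-form on the brane. This bundle is spanned by the
sections $(\xi,\cF\xi)$ with $Q\xi=0$ and $(0,\varphi)$ with
$\pi^t\varphi=0$. Apart from permutations, the nonzero components of $\cC$
are
\begin{equation}
\begin{aligned}
\cC(\xi,\xi',\varphi)&=\varphi([\xi,\xi']),\\
\cC(\xi,\xi',\xi'')&=\big(2H_{\mu\nu\lambda}-\p_\mu\cF_{\nu\lambda}
-\p_\nu\cF_{\lambda\mu}-\p_\lambda\cF_{\mu\nu}\big)\,
\xi^\mu\xi'^\nu\xi''^\lambda .
\end{aligned}
\end{equation}
The first vanishes when $\pi$ is integrable, and the second when $d\cF=H$
along $\pi$. These are the two differential conditions of \cite{ALZ2}.

For $k\geq3$ the term $E^{(k)}$ has negative degree in $v$. So
(\ref{result1}) is bounded as $v\to0$ only if it is linear, and this
happens exactly when $\cC=0$ and all $h^{(k)}=0$. The classification of
\cite{ALZ2} is thus recovered as the non-singular part of
(\ref{result1}). Away from $v=0$, on the other hand, \emph{every $R$ with
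$R^tgR=g$ is the linear term of a superconformal boundary condition}, in
every background.

\subsection{Examples}

Take $V=TW$ and any two-form $F$. Then $C$ does not depend on $\chi$, and
\begin{equation}
\Omega=\half\big(\p_aF_{bc}-\tfrac23H_{abc}\big)\psi^a\psi^b\psi^c .
\end{equation}
Hence $\rho_a=F_{ab}\psi^b+E^{(3)}_a$, with $E^{(3)}$ as in (\ref{cubic}),
is an exact solution. For $n=3$ it simplifies to
$\rho_a=F_{ab}\psi^b+u_a\Omega$. In the $SU(2)$ WZW model, for instance,
\begin{equation}
\rho_a=-\frac{\dot X_a}{3\dot X^2}\,H_{bcd}\,\psi^b\psi^c\psi^d
\label{su2}
\end{equation}
is a superconformal condition for an endpoint that moves on the whole of
$S^3$. This is easily checked directly, since $\psi\cdot\rho=0$ and
$2\dot X\cdot\rho$ cancels the $H$-term in (\ref{flux}). By
Section~\ref{s:linear} no linear condition of any derivative order can do
the same, because $H$ is not exact.

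Next take flat $\mathbb{R}^3$ with $H=0$, let $\pi$ project orthogonally
onto the planes $dX^3=X^1dX^2$, and use (\ref{Rsplit}) with $R=\pi-Q$.
These planes are nowhere integrable. Nevertheless
$\chi_a=-\frac16u_a\,\cC_{bcd}\zeta^b\zeta^c\zeta^d$ is superconformal,
with bosonic limit $Q\,\p_0X=0$, $\pi\,\p_1X=0$. The endpoint obeys a
non-holonomic constraint and is not confined to any surface.

Finally, in Minkowski space with $F=0$ and $L=m\sqrt{-\dot X^2}$,
Eq.~(\ref{finsler}) becomes
\begin{equation}
\rho_a=2M_{ab}\dot\psi^b+\dot M_{ab}\psi^b,\qquad
M_{ab}=\frac{m}{\sqrt{-\dot X^2}}
\left(g_{ab}-\frac{\dot X_a\dot X_b}{\dot X^2}\right).
\end{equation}
This is a superconformal extension of the massive endpoint, and by
Section~\ref{s:linear} it is the only one linear in the fermions.

\section{Discussion}
\label{s:discussion}

We have solved the $N=1$ superconformal boundary conditions of the form
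(\ref{bc}) to all orders in fermions and derivatives. The geometry found
in \cite{ALZ2} turns out to rest on linearity in the fermions. On a given
brane, linearity forces $dF=H$ at every derivative order and leaves only a
Finsler function free. Without it, integrability and $dF=H$ can both fail,
and their failure is recorded by (\ref{meaning}).

There is no conflict with the uniqueness argument of \cite{LZ,MPR}. If $E$
is smooth at $v=0$ as well, then (\ref{finite}) with constant
$\phi\to-\infty$ shows that $E=F(X)\zeta$, which is that argument. The new
solutions are local in $\tau$ but make sense only for $v\neq0$. The
condition $\cC=0$ for the non-singular ones is the known relation between
D-branes and Dirac structures \cite{AS,ASW,Severa}, and the use of
$T{\cal M}\oplus T^*{\cal M}$ for the gluing conditions goes back at least
to \cite{Z}.

Spinning quarks at the ends of a string were studied in \cite{BH,AOS}, and
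a superfield action for the massive spinning particle, closely related to
$\psi^aL_a$ for the Minkowski length, appears in \cite{MSP}. What
Section~\ref{s:linear} adds is that this type of interaction, extended to
Finsler functions, exhausts the linear boundary conditions. In deriving an
action from symmetries and conservation laws, that section answers for the
present model a question of the kind posed by Takens \cite{Takens}.

Our analysis is classical, and not all solutions come from an action. A
force $(F-B)_{ab}\dot X^b$ is an Euler--Lagrange expression only if $F-B$
is closed, so (\ref{su2}) has no action and says nothing against the
quantum consistency condition of Freed and Witten \cite{FW}. The natural
candidates for quantisation are the solutions of Section~\ref{s:action}.
We have also not analysed the initial value problem. For (\ref{result1})
the new terms and their superpartners contain at least two fermions, so in
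an expansion in Grassmann generators they enter each order only as sources
built from lower orders. The general solution would need a separate study.
It would also be of interest to include independent boundary fields, and
to find out which of the new conditions preserve $N=2$ supersymmetry.

\appendix

\section{The currents in boundary superspace}
\label{a:susy}

We use the conventions of \cite{ALZ2}, writing
$\p_{\pm\pm}=\p_0\pm\p_1$. Thus $D_\pm^2=i\p_{\pm\pm}$,
$\{D_+,D_-\}=0$ and $\psi_\pm=D_\pm\Phi$. The field equation and the
currents are
\begin{gather}
D_+D_-\Phi^\lambda+(\Gamma^\lambda{}_{\mu\nu}-H^\lambda{}_{\mu\nu})
\psi_+^\mu\psi_-^\nu=0,\\
G_\pm=g_{\mu\nu}\psi_\pm^\mu\p_{\pm\pm}\Phi^\nu
\mp\tfrac i3H_{\mu\nu\lambda}\psi_\pm^\mu\psi_\pm^\nu\psi_\pm^\lambda,
\qquad T_{\pm\pm}=-iD_\pm G_\pm ,
\end{gather}
with $D_\mp G_\pm=0$. Put $\tilde\psi=\eta\psi_-$ and
$k^\lambda=H^\lambda{}_{\mu\nu}\psi_+^\mu\tilde\psi^\nu$, and let
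$\nabla^g$ be the Levi-Civita covariant form of $D_++\eta D_-$. The field
equation gives
\begin{equation}
\nabla^g\psi_+=i\p_{++}\Phi-k,\qquad
\nabla^g\tilde\psi=i\p_{--}\Phi+k .
\end{equation}
When these are used to eliminate $\p_{\pm\pm}\Phi$ from $G_\pm$, the
$H$-terms combine into a cube:
\begin{equation}
i(G_+-\eta G_-)=g(\psi_+,\nabla^g\psi_+)
-g(\tilde\psi,\nabla^g\tilde\psi)
+\tfrac13H(\psi_++\tilde\psi,\psi_++\tilde\psi,\psi_++\tilde\psi).
\end{equation}
Multiply by $2c^3$ and substitute $\psi=c(\psi_++\tilde\psi)$,
$\rho=c\,g(\psi_+-\tilde\psi)$. The Christoffel symbols drop out because
they are contracted with $\psi^\mu\psi^\nu$, and (\ref{flux}) results.
Conservation of the currents gives
$D\cG=c^2(D_+G_+-D_-G_-)=\half(T_{++}-T_{--})$.

With $\xi^\pm=\tau\pm\sigma$ and rescaled odd coordinates we have
\begin{equation}
D_1\equiv cD_+=\frac{\p}{\p\theta_1}+\theta_1\frac{\p}{\p\xi^+},\qquad
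D_2\equiv c\eta D_-=\frac{\p}{\p\theta_2}+\theta_2\frac{\p}{\p\xi^-}.
\end{equation}
The boundary superspace is the diagonal $\xi^+=\xi^-$,
$\theta_1=\theta_2$. The superconformal transformations preserving it are
$\delta\Phi=(K_1+K_2)\Phi$, where
$K_i=\Lambda D_i^2+\half(D_i\Lambda)D_i$ and the same function $\Lambda$
is evaluated at $(\xi^+,\theta_1)$ and $(\xi^-,\theta_2)$ respectively.
One finds $[D_i,K_j]=\half\delta_{ij}\dot\Lambda D_i$, and on the diagonal
$K_1+K_2=\Lambda\p_0+\half(D\Lambda)D$. Hence $X$ has weight zero and
$D_i\Phi$ has weight $1/2$. Since $\delta_\Lambda$ commutes with $D$, we
obtain (\ref{sc}) and (\ref{Delta}).

\section{Dirac structures}
\label{a:dirac}

The Dorfman bracket on $TW\oplus T^*W$ is
\begin{equation}
[(\xi,\varphi),(\xi',\varphi')]
=\big([\xi,\xi'],\,{\rm Lie}_\xi\varphi'-i_{\xi'}d\varphi\big).
\end{equation}
Let $e_a=(\xi_a,\varphi_a)$ be a local frame of a maximal isotropic
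subbundle. Its \emph{Courant tensor}, in our normalisation of $H$, is
\begin{equation}
\cC_{abc}=\langle[e_a,e_b],e_c\rangle
+2H_{\mu\nu\lambda}\,\xi_a^\mu\xi_b^\nu\xi_c^\lambda .
\end{equation}
It is totally antisymmetric, and the subbundle is called a twisted
\emph{Dirac structure} when it vanishes \cite{Courant,SW}. The description
of such subbundles by an orthogonal matrix, as in (\ref{Rsplit}), can be
found in \cite{KSS}.

In coordinates, with $\xi_a$ acting on the components of $e_b$,
\begin{equation}
\langle[e_a,e_b],e_c\rangle=\langle\xi_ae_b,e_c\rangle
-\langle\xi_be_a,e_c\rangle+\langle\xi_ce_a,e_b\rangle .
\end{equation}
The three terms contribute equally when contracted with
$\zeta^a\zeta^b\zeta^c$. For $\Psi=\zeta^ae_a$, isotropy removes $D\zeta$
from $\psi\cdot D\rho+\rho\cdot D\psi$ and leaves
$\zeta^a\zeta^b\zeta^c\langle e_a,\xi_be_c\rangle$. On the subbundle,
(\ref{flux}) is therefore
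\begin{equation}
\cG=\tfrac13\,\cC_{abc}\,\zeta^a\zeta^b\zeta^c .
\label{GC}
\end{equation}

\begin{thebibliography}{99}

\bibitem{ALZ1} C.~Albertsson, U.~Lindstr\"om and M.~Zabzine,
``N=1 supersymmetric sigma model with boundaries, I,'' hep-th/0111161.

\bibitem{ALZ2} C.~Albertsson, U.~Lindstr\"om and M.~Zabzine,
``N=1 supersymmetric sigma model with boundaries, II,'' hep-th/0202069.

\bibitem{KNS} P.~Koerber, S.~Nevens and A.~Sevrin,
``Supersymmetric non-linear sigma-models with boundaries revisited,''
hep-th/0309229.

\bibitem{LZ} U.~Lindstr\"om and M.~Zabzine,
``N=2 boundary conditions for non-linear sigma models and Landau-Ginzburg
models,'' hep-th/0209098.

\bibitem{MPR} I.~V.~Melnikov, M.~R.~Plesser and S.~Rinke,
``Supersymmetric boundary conditions for the N=2 sigma model,''
hep-th/0309223.

\bibitem{Z} M.~Zabzine,
``Geometry of D-branes for general N=(2,2) sigma models,'' hep-th/0405240.

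\bibitem{HLS} P.~S.~Howe, U.~Lindstr\"om and V.~Stojevic,
``Special holonomy sigma models with boundaries,'' hep-th/0507035.

\bibitem{CT} A.~Chodos and C.~B.~Thorn,
``Making the massless string massive,'' Nucl.\ Phys.\ B72 (1974) 509.

\bibitem{HS} S.~Hellerman and I.~Swanson,
``Boundary operators in effective string theory,'' arXiv:1609.01736.

\bibitem{PS} J.~Polchinski and A.~Strominger,
``Effective string theory,'' Phys.\ Rev.\ Lett.\ 67 (1991) 1681.

\bibitem{FO} M.~Fels and P.~J.~Olver,
``Moving coframes II,'' Acta Appl.\ Math.\ 55 (1999) 127.

\bibitem{Witten} E.~Witten,
``Supersymmetry and Morse theory,'' J.\ Diff.\ Geom.\ 17 (1982) 661.

\bibitem{AS} A.~Alekseev and T.~Strobl,
``Current algebras and differential geometry,'' hep-th/0410183.

\bibitem{ASW} T.~Asakawa, S.~Sasa and S.~Watamura,
``D-branes in generalized geometry and Dirac-Born-Infeld action,''
arXiv:1206.6964.

\bibitem{Severa} P.~\v{S}evera,
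``Poisson-Lie T-duality and Courant algebroids,'' arXiv:1502.04517.

\bibitem{BH} I.~Bars and A.~J.~Hanson,
``Quarks at the ends of the string,'' Phys.\ Rev.\ D13 (1976) 1744.

\bibitem{AOS} T.~J.~Allen, M.~G.~Olsson and J.~R.~Schmidt,
``QCD strings with spinning quarks,'' hep-ph/0309223.

\bibitem{MSP} ``The massive spinning particle revisited,'' hep-th/9703046.

\bibitem{Takens} F.~Takens,
``Symmetries, conservation laws and variational principles,''
Lecture Notes in Math.\ 597 (1977) 581.

\bibitem{FW} D.~S.~Freed and E.~Witten,
``Anomalies in string theory with D-branes,'' hep-th/9907189.

\bibitem{Courant} T.~J.~Courant,
``Dirac manifolds,'' Trans.\ Amer.\ Math.\ Soc.\ 319 (1990) 631.

\bibitem{SW} P.~\v{S}evera and A.~Weinstein,
``Poisson geometry with a 3-form background,'' math/0107133.

\bibitem{KSS} A.~Kotov, P.~Schaller and T.~Strobl,
``Dirac sigma models,'' hep-th/0411112.

\end{thebibliography}

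\end{document}
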